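\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dcat}{\delta_{\mathrm{cat}}}
\newcommand{\dcone}{\delta_{\mathrm{cone}}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\BiRic}{BiRic}
\DeclareMathOperator{\Vol}{Vol}
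\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{$\delta$-stable minimal hypersurfaces in $\mathbf{R}^5$ and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete, two-sided $\frac12$-stable minimal hypersurface in $\R^5$ is a hyperplane or a catenoid. We also prove a $\delta$-stable Bernstein theorem in $\R^{n+1}$ for $n=5$ and every $n\ge7$. For $n\geq 7$ the constant is within $\frac14$ of the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge3$ and $\delta>0$. We call a two-sided minimal immersion $M^n\to\R^{n+1}$ \emph{$\delta$-stable} if
\[
\cQ(f):=\int_M|\nabla f|^2-\delta|A|^2f^2\ge0
\]
for every $f\in C_c^\infty(M)$. Ordinary stability is the case $\delta=1$, and the condition weakens as $\delta$ decreases. The $n$-dimensional catenoid is $\delta$-stable exactly for $\delta\le\dcat$ \cite{TZ}, and the cones over the minimal Clifford hypersurfaces exactly for $\delta\le\dcone$, where
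\[
\dcat=\frac{n-2}{n},\qquad \dcone=\frac{(n-2)^2}{4(n-1)}.
\]
We have $\dcat>\dcone$ precisely when $n\le5$. Our first result is the classification at the catenoid constant.

\begin{theorem}\label{thm:main}
For $n\in\{3,4\}$, a complete, connected, two-sided $\frac{n-2}{n}$-stable minimal immersion $M^n\to\R^{n+1}$ is a hyperplane or a catenoid. The same holds for $n=5$ if $M$ has Euclidean volume growth.
\end{theorem}

For $\delta=1$, flatness is due to Chodosh--Li in $\R^4$ \cite{CL:R4}, Chodosh--Li--Minter--Stryker in $\R^5$ \cite{CLMS}, Mazet in $\R^6$ \cite{Mazet}, and Hong--Li--Wang in $\R^7$ \cite{HLW:R7}. Hong--Li--Wang \cite{HLW:delta} proved flatness for $\delta>\max\{\dcat,\dcone\}$ under Euclidean volume growth. For $n=3,4$, Ranieri \cite{Ranieri} removed the growth assumption in this open range, using \cite{CZ,HLW:delta,FS}. At $\delta=\dcat$ the classification was known when $\int_M|A|^n<\infty$, and Catino--Mari--Mastrolia--Roncoroni \cite{CMMR} asked whether that hypothesis can be dropped in low dimensions. Theorem \ref{thm:main} answers this in $\R^4$ and $\R^5$.

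Reaching the endpoint gives curvature estimates \emph{below} the catenoid constant, for instance for disks.

\begin{corollary}\label{cor:curv}
For $n\in\{3,4\}$ there are $\eps>0$ and $C<\infty$ such that every compact, two-sided $(\dcat-\eps)$-stable minimal immersion $M^n\to\R^{n+1}$ with $H_{n-1}(M;\R)=0$ satisfies $|A|(p)\,d_M(p,\partial M)\le C$ for all $p\in M$.
\end{corollary}

Our second result concerns higher dimensions and makes no assumption on volume growth.

\begin{theorem}\label{thm:high}
A complete, connected, two-sided $\delta$-stable minimal immersion $M^n\to\R^{n+1}$ is a hyperplane in each of the following cases:
\begin{enumerate}
\item $n=5$ and $\delta\ge\frac{21}{25}$;
\item $n\ge7$ and $\delta\ge\frac{n-2}{4}$;
\item $\eps>0$, $n\ge n_0(\eps)$ and $\delta\ge\dcone+\frac1{16}+\eps$.
\end{enumerate}
\end{theorem}

In $\R^6$ the best earlier range that we know of is $\delta>\frac{21}{22}$, due to Cheng--Wei \cite{CW}. The theorem of \cite{HLW:R7} is the statement (2) for $n=6$; we neither use nor improve it. Since $\frac{n-2}4-\dcone<\frac14$, the next proposition shows that (2) and (3) are close to optimal.

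\begin{proposition}\label{prop:example}
For every $n\ge7$ there is a smooth, complete, properly embedded, non-flat $\dcone$-stable minimal hypersurface in $\R^{n+1}$.
\end{proposition}

One expects flatness whenever $\delta>\max\{\dcat,\dcone\}$. We do not prove this for any $n\ge5$.

\subsection{Discussion of results and methods}
The proof of Theorem \ref{thm:main} has three steps. First, the universal cover has one end or is a catenoid. This was known for $n=3$ \cite{CMMR}, and in general under a growth condition on $|A|$ \cite{CZ}, which we remove. Second, one end implies Euclidean volume growth. Here we follow the $\mu$-bubble argument of \cite{CL:aniso,CLMS} with the weights of \cite{HLW:delta} (see also \cite{Ranieri}), and check that it survives at the endpoint.

The third step is the main one. At $\delta=\dcat$ the Schoen--Simon--Yau estimate \cite{SSY} fails, because the catenoid is a case of equality in both stability and Simons' inequality. The iteration schemes of \cite{B,HLW:delta} are therefore unavailable. We recover the estimate for a counterexample of least density by treating each level of $|A|$ separately. Where a superlevel set is thin, we use the Sobolev inequality. Where it is thick, compactness and the absence of catenoidal necks force a definite defect in Simons' inequality. A mean value inequality then gives flatness.

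Theorem \ref{thm:high} uses the Green function method of \cite{HLW:R7}, which builds on \cite{Colding,CL:R4,CCMMR}. From \cite{HLW:R7} we take the weighted identities (notably the one for the Einstein tensor), the continuation in the exponent, and the use of Brendle's inequality at the critical exponent. Their argument for $n=6$ rests on computer-verified inequalities. We find a combination of the identities that works in the dimensions listed above and can be checked by hand.

\subsection{Organization}
Section \ref{sec:not} collects standard facts. Sections \ref{sec:ends}, \ref{sec:vol} and \ref{sec:flat} carry out the three steps above. Section \ref{sec:green} contains the Green function estimates and Section \ref{sec:ex} the example. The remaining proofs are completed in Section \ref{sec:proofs}.

\section{Notation and Conventions}\label{sec:not}

Hypersurfaces are connected unless stated otherwise. We write $x$ for the position vector, $\nu$ for the unit normal, and $B_R(y)$ for Euclidean balls. Intersections with $M$ mean preimages in $M$. \emph{Euclidean volume growth} means that
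\[
\Theta(M):=\lim_{R\to\infty}\frac{\Vol(M\cap B_R(0))}{\omega_nR^n}<\infty .
\]
For complete $M$, monotonicity then shows that $M$ is proper and that all volume ratios are at most $\Theta(M)$.

We use $\Ric=-A^2$, the Codazzi equation, Simons' identity $\frac12\Delta|A|^2=|\nabla A|^2-|A|^4$, and the Michael--Simon isoperimetric and Sobolev inequalities \cite{MS}. A complete $M$ is $\delta$-stable if and only if there is $\phi>0$ with $\Delta\phi+\delta|A|^2\phi=0$ \cite{FCS}. In particular, $\delta$-stability lifts to covers.

Suppose that $|A|(p_j)\varrho_j\to\infty$ and that the intrinsic balls of radius $\varrho_j$ about $p_j\in M_j$ have compact closure in the interior of $M_j$. By point-picking, rescalings about suitable points of these balls subconverge smoothly to a complete, non-flat minimal immersion of bounded curvature. We call this a \emph{blow-up}. It inherits two-sidedness and $\delta$-stability.

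Where $A\ne0$, the eigenvalues $a_i$ of $\hat A=A/|A|$ satisfy $a_i^2\le\frac{n-1}n$, with equality only if the other eigenvalues coincide. By \cite{dCD} and unique continuation:
\begin{equation}\label{eq:cat}
\text{if $M$ is complete and $\max_i a_i^2=\tfrac{n-1}{n}$ on a nonempty open set, $M$ is a catenoid.}
\end{equation}

\begin{lemma}\label{lem:kato}
Where $A\neq0$, let $Z=\nabla|A|$. In an orthonormal eigenbasis of $A$,
\[
|\nabla A|^2\ge\sum_i\frac{3Z_i^2}{1+\frac{2n}{n+2}a_i^2}\ge\Big(1+\frac2n\Big)|Z|^2 .
\]
\end{lemma}
\begin{proof}
The tensor $\nabla A$ is totally symmetric and trace-free. For a vector $Y$, let $U$ be the trace-free part of $Y_i\hat A_{jk}+Y_j\hat A_{ik}+Y_k\hat A_{ij}$. Then $\langle\nabla A,U\rangle=3\langle Z,Y\rangle$ and $|U|^2=3|Y|^2+\frac{6n}{n+2}|\hat AY|^2$. Now maximize over $Y$ in $|\nabla A|^2\ge2\langle\nabla A,U\rangle-|U|^2$.
\end{proof}

\begin{lemma}\label{lem:sub}
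Let $F$ be a positive power of a nonnegative locally Lipschitz function. Suppose that on $\{F>0\}$ the function $F$ is smooth and $\cD:=F(\Delta F+\delta|A|^2F)\ge0$. Put $\cD=0$ elsewhere. Then $F\in W^{1,2}_{\rm loc}$, $\Delta F\ge-\delta|A|^2F$ weakly, and for compactly supported Lipschitz $\eta$,
\begin{equation}\label{eq:sub}
\cQ(\eta F)+\int_M\eta^2\cD=\int_MF^2|\nabla\eta|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The function $F_\eps=(F-\eps)_+$ is locally Lipschitz and $\Delta F_\eps\ge-\delta|A|^2F$ weakly. Integration by parts gives
\[
\cQ(\eta F_\eps)+\int\eta^2\cD\,\frac{F_\eps}{F}=\int F_\eps^2|\nabla\eta|^2+\delta\eps\int\eta^2|A|^2F_\eps .
\]
Let $\eps\to0$.
\end{proof}

\section{Ends at the Catenoid Constant}\label{sec:ends}

In Sections \ref{sec:ends}--\ref{sec:flat} we take $\delta=\dcat$.

\begin{proposition}\label{prop:ends}
A complete, two-sided $\dcat$-stable minimal immersion has one end or is a catenoid.
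\end{proposition}
\begin{proof}
For $n=3$ this is \cite[Theorem 1.13]{CMMR}. Let $n\ge4$ and suppose that $M$ has at least two ends. Take a smooth $u_0$ which, outside a compact set, equals $1$ on one end and $0$ elsewhere. Put $f=\Delta u_0\in C_c^\infty(M)$. By the Sobolev inequality, $-\Delta v=f$ has a solution $v\in L^{2n/(n-2)}$ in the Dirichlet completion of $C_c^\infty(M)$. Ends have infinite volume, so $u=u_0+v$ is a nonconstant harmonic function.

Put $\gamma=\frac{n-2}{n-1}$ and $b=\frac1{n-2}<1$. Testing the equation with $\int_0^v(|t|+\eps)^{-b}dt$ and letting $\eps\to0$ gives $\int_{\{v\ne0\}}|\nabla v|^2|v|^{-b}<\infty$. The function $U=(R^2+|x|^2)^{1-n/2}$ satisfies
\[
-\Delta U\ge n(n-2)R^2(R^2+|x|^2)^{-1-n/2}.
\]
Applying Green's identity to the Dirichlet potentials of $|f|$ on an exhaustion gives $\int|v|(-\Delta U)\le\int|f|U$. Hence $\int_{M\cap B_R}|v|\le CR^2$. Since $b\gamma=1-\gamma$, H\"older's inequality yields
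\[
\int_{M\cap B_R}|\nabla v|^{2\gamma}\le\Big(\int_{\{v\neq0\}}|\nabla v|^2|v|^{-b}\Big)^{\gamma}\Big(\int_{M\cap B_R}|v|\Big)^{1-\gamma}=o(R^2).
\]

For $F=|\nabla u|^\gamma$, Bochner's formula gives
\[
\cD=\gamma|\nabla u|^{2\gamma-2}\Big(|\Hess u|^2-\tfrac n{n-1}|\nabla|\nabla u||^2+\tfrac{n-1}n|A|^2|\nabla u|^2-|A\nabla u|^2\Big).
\]
Both differences are nonnegative, the first by the refined Kato inequality. Apply \eqref{eq:sub} with cutoffs on intrinsic balls of radius $R\to\infty$. We get $\cD=0$, so $|A\nabla u|^2=\frac{n-1}n|A|^2|\nabla u|^2$. The sets $\{\nabla u\neq0\}$ and $\{A\ne0\}$ are open and dense by analyticity, so \eqref{eq:cat} applies.
\end{proof}

Call $M$ \emph{neckless} if the integral of the unit conormal over every embedded $(n-1)$-sphere in $M$ is zero in $\R^{n+1}$. The coordinate functions are harmonic, so this flux depends only on the homology class. Being neckless passes to smooth pointed limits. The catenoid is not neckless.

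\begin{corollary}\label{cor:neck}
If $M$ is as in Proposition \ref{prop:ends} and is not a catenoid, then its universal cover has one end and $M$ is neckless.
\end{corollary}
\begin{proof}
The catenoid is embedded, so the universal cover is not a catenoid either, and it has one end. An embedded $(n-1)$-sphere lifts to the universal cover and separates it. One side is then compact, so the flux vanishes.
\end{proof}

\section{$\mu$-Bubbles and Volume Growth}\label{sec:vol}

\begin{proposition}\label{prop:vol}
For $n\in\{3,4\}$, a complete, simply connected, one-ended $\dcat$-stable minimal immersion has Euclidean volume growth.
\end{proposition}
\begin{proof}
\emph{The conformal metric.} Choose the origin outside the image of $M$, and put $r=|x|$ and $\tilde g=r^{-2}g$. By the computations in \cite[\S3]{CLMS}, the function $u=r^{(n-2)/2}\phi$ solves $-\tilde\Delta u=Vu$, where
\[
V=\delta r^2|A|^2-\tfrac{n(n-2)}2+\tfrac{n^2-4}4|dr|^2 .
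\]
Moreover, for a $g$-orthonormal basis $e_i$,
\begin{align*}
\widetilde{\BiRic}(re_1,re_2)={}&4n-6-(2n-1)|dr|^2-r^2\Big(\sum_{i\ge1}A_{1i}^2+\sum_{i\ge2}A_{2i}^2+A_{11}A_{22}\Big)\\
&-(n-3)\big(dr(e_1)^2+dr(e_2)^2+\langle x,\nu\rangle(A_{11}+A_{22})\big).
\end{align*}
For $n=3$ this equals $6-5|dr|^2-\frac12r^2|A|^2$. For $n=4$, put $a=A_{11}+A_{22}=-A_{33}-A_{44}$. Then $|\langle x,\nu\rangle a|\le3(1-|dr|^2)+\frac1{12}r^2a^2$, and
\[
A_{11}^2+A_{22}^2+A_{11}A_{22}+\tfrac1{12}a^2=\tfrac12(A_{11}^2+A_{22}^2)+\tfrac16a^2+\tfrac5{12}a^2\le\tfrac56\sum_iA_{ii}^2 .
\]
So $\widetilde{\BiRic}\ge7-5|dr|^2-\frac56r^2|A|^2$. Taking $k=2$ for $n=3$ and $k=\frac53$ for $n=4$, we obtain
\begin{equation}\label{eq:biric}
kV+\widetilde{\BiRic}\ge\tfrac13 .
\end{equation}

\emph{The $\mu$-bubbles.} Fix $p\in M$ and let $d=d_M(p,\cdot)$. The proper function $\log(d+r(p))$ is $1$-Lipschitz for $\tilde g$. Let $t$ be a smooth function within $1$ of it with $|\tilde\nabla t|\le2$. On the band $|t-t_0|<2\sqrt3\pi$, with $t_0$ generic, the function
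\[
h=-\tfrac1{\sqrt3}\tan\tfrac{t-t_0}{4\sqrt3}
\]
satisfies $|\tilde\nabla h|\le\frac16+\frac12h^2$. By the existence theory for $\mu$-bubbles \cite[\S3]{CL:soap}, the functional $\int_{\partial\Omega}u^k-\int_\Omega hu^k$, normalized by a reference set, has a smooth minimizer $\Omega$ with boundary in the band. For large $R$, choose $t_0$ so that $\{d\le R\}\subset\Omega\subset\{d\le CR\}$, with $C$ independent of $R$.

Let $\Sigma$ be a component of $\partial\Omega$, with normal $\bn$, second fundamental form $\II$ and mean curvature $H$. Here all quantities refer to $\tilde g$. With $v=\log u$, the first and second variations give $H=h-kv_\bn$ and
\[
\int_\Sigma u^k|\nabla f|^2\ge\int_\Sigma u^k\big(|\II|^2+\Ric(\bn,\bn)-k\Hess v(\bn,\bn)+h_\bn\big)f^2 .
\]
We have $-\Hess v(\bn,\bn)=V+|\nabla^\Sigma v|^2+\Delta^\Sigma v+v_\bn^2+Hv_\bn$. Since $k\le2$, we also have $kv_\bn^2+kHv_\bn\ge\frac12(h^2-H^2)$. Put $f=u^{-k/2}\psi$ and integrate $\Delta^\Sigma v$ by parts. The gradient terms become
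\[
|\nabla\psi|^2+k\psi\langle\nabla\psi,\nabla^\Sigma v\rangle-\tfrac{k(4-k)}4\psi^2|\nabla^\Sigma v|^2\le\tfrac4{4-k}|\nabla\psi|^2\le2|\nabla\psi|^2 .
\]
Therefore
\[
2\int_\Sigma|\nabla\psi|^2\ge\int_\Sigma W\psi^2,\qquad W=kV+|\II|^2+\Ric(\bn,\bn)-\tfrac12H^2-\tfrac16 .
\]
For a unit vector $e$ tangent to $\Sigma$, the Gauss equation gives
\[
\Ric(\bn,\bn)=\BiRic(e,\bn)-\Ric_\Sigma(e,e)+H\,\II(e,e)-|\II e|^2 .
\]
Since $n\le4$, we have $|\II|^2-|\II e|^2\ge\frac12(H-\II(e,e))^2$. So \eqref{eq:biric} yields $W\ge\frac16-\lambda_{\Ric}$, where $\lambda_{\Ric}$ is the least Ricci eigenvalue of $\Sigma$.

For $n=3$, take $\psi=1$. Gauss--Bonnet bounds the area of $\Sigma$ by $24\pi$. For $n=4$ we use \cite[Theorem 5.1]{CLMS}: a closed connected $3$-manifold has volume at most $2\pi^2$ if $2\int|\nabla\psi|^2\ge\int W\psi^2$ for all $\psi$, for some smooth $W\ge2-\lambda_{\Ric}$. This applies after multiplying the metric by $\frac1{12}$. In both cases $\Sigma$ has $g$-volume at most $CR^{n-1}$.

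Take the component of $\Omega$ containing $p$ and fill in the bounded components of its complement. The resulting domain has connected boundary, because $M$ is simply connected and has one end. The isoperimetric inequality now gives $\Vol\{d\le R\}\le CR^n$.

\emph{Extrinsic growth.} That this implies Euclidean volume growth is due to Florit-Simon \cite{FS}; we include a short argument. Move the origin to $x(p)$, so that $r\le d$. Integrating the divergence of $(\max\{d,1\}^{-n}-R^{-n})_+\,x^\top$ gives
\[
\int_{\{1<d<R\}}\Big(1-\frac rd\Big)d^{-n}\le R^{-n}\Vol\{d\le R\}\le C .
\]
Suppose $r(q)\le d(q)/2$ with $d(q)$ large. On the intrinsic ball of radius $d(q)/8$ about $q$ we have $1-r/d\ge\frac27$, so by monotonicity this ball contributes a definite amount to the integral. Hence $r>d/2$ outside a compact set, and $\Theta(M)<\infty$.
\end{proof}

\section{Flatness in the Absence of Necks}\label{sec:flat}

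\begin{proposition}\label{prop:flat}
For $n\in\{3,4,5\}$, a complete, two-sided, neckless $\dcat$-stable minimal immersion with Euclidean volume growth is flat.
\end{proposition}

Suppose not. Let $\cC$ be the class of non-flat examples, and let $\Theta_0=\inf_\cC\Theta$. By monotonicity, a blow-up of a minimizing sequence is some $M\in\cC$ with $\Theta(M)=\Theta_0$ and bounded curvature. We fix this $M$.

Put $F=|A|^\delta$. By Simons' identity and Lemma \ref{lem:kato},
\[
\cD=\delta|A|^{2\delta-2}\Big(|\nabla A|^2-\big(1+\tfrac2n\big)|\nabla|A||^2\Big)\ge0 ,
\]
so Lemma \ref{lem:sub} applies. Stability also gives $\int_{M\cap B_R(y)}|A|^2\le CR^{n-2}$ for every ball.

\subsection{Compactness}

\begin{lemma}\label{lem:measure}
Let $M_j$ be translated and rescaled copies of $M$. Suppose that the curvatures $|A_j|$ are not uniformly bounded on some fixed ball, or that $M_j=M/R_j$ with $R_j\to\infty$. Then, along a subsequence, $|A_j|\to0$ in measure on every ball.
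\end{lemma}
\begin{proof}
Pass to a varifold limit $V$. Its volume ratios are at most $\Theta_0$. Let $S$ be the set of points where $V$ has density $\Theta_0$. If the curvature becomes unbounded near $y$, a blow-up there belongs to $\cC$, and its $\Theta$ is at most the density of $V$ at $y$. So $y\in S$. Thus we may assume $S\ne\varnothing$ in both cases, and the curvature is locally bounded away from $S$. By the equality case of monotonicity, $V$ is a cone about every point of $S$. Hence $S$ is an affine subspace along which $V$ is invariant.

\emph{Case 1: $\dim S<n$.} Away from $S$, the $M_j$ subconverge smoothly to a proper, possibly disconnected, $\delta$-stable immersion. It is the product of $S$ with a $\delta$-stable cone of dimension $\ell=n-\dim S$ over a closed immersed link $\Gamma$. We show that it is flat, by Simons' argument \cite{Simons} (cf.\ \cite{HLW:delta}). This is clear if $\ell\le2$. If $\ell\ge3$, then $\delta\ge\frac{\ell-3}{\ell-1}$, so Simons' inequality in the sphere gives
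\[
(\Delta_\Gamma+\delta|A_\Gamma|^2)|A_\Gamma|^\delta\ge\delta(\ell-1)|A_\Gamma|^\delta .
\]
If $A_\Gamma\not\equiv0$, the least eigenvalue of $-\Delta_\Gamma-\delta|A_\Gamma|^2$ is then at most $-\delta(\ell-1)$. By $\delta$-stability of the cone it is at least $-\frac14(\ell-2)^2$. These bounds are incompatible for $\ell\le n\le5$. So $A_j\to0$ locally uniformly away from $S$, and $S$ has $V$-measure zero.

\emph{Case 2: $\dim S=n$.} Now $V$ is a multiple of a hyperplane, say $\{x_{n+1}=0\}$, so $\nabla x_{n+1}\to0$ in $L^2_{\rm loc}$. Fix an ambient cutoff $\eta$, and drop the index $j$. We have $\int\eta^2|\nabla\log\phi|^2\le4\int|\nabla\eta|^2$. By \eqref{eq:sub},
\[
\int|\nabla(\eta F)-\eta F\nabla\log\phi|^2=\cQ(\eta F)\le C .
\]
Hence $\int\eta^2|\nabla|A||^2$ over $\{K^{-1}\le|A|\le K\}$ is bounded independently of $j$, for each $K$.

Let $0\le\psi\in C_c^\infty((0,\infty))$. Since $\Hess x_{n+1}=\pm\nu_{n+1}A$ and $\Div A=0$,
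\[
\int\eta^2\psi(|A|)\nu_{n+1}^2|A|^2=\Big|\int A\big(\nabla x_{n+1},\nabla(\eta^2\psi(|A|)\nu_{n+1})\big)\Big|\longrightarrow0 .
\]
As $\nu_{n+1}^2=1-|\nabla x_{n+1}|^2$, it follows that $\int\eta^2\psi(|A|)|A|^2\to0$. Finally, the set $\{|A|>K\}$ has locally measure at most $CK^{-2}$.
\end{proof}

Given $\eps>0$, call the ball $B_{1/\lambda}(y)$ \emph{thick} if
\[
\Vol\big(\{|A|>\lambda/8\}\cap B_{2/\lambda}(y)\big)\ge\eps\lambda^{-n},
\]
and \emph{thin} otherwise.

\begin{lemma}\label{lem:thick}
For each $\eps>0$ there is $K\ge2$ such that every thick ball satisfies
\[
\int_{B_{K/\lambda}(y)\cap\{\lambda/K\le|A|\le K\lambda\}}\cD\ge K^{-1}\lambda^{2+2\delta-n}.
\]
\end{lemma}
\begin{proof}
Otherwise take a counterexample for each $K=j$, and normalize it to $y=0$, $\lambda=1$. By thickness and Lemma \ref{lem:measure}, the curvatures are locally uniformly bounded. Take a smooth limit based at points of $B_2(0)$ where $|A|>\frac18$. It is complete, non-flat and neckless, and it has $\cD=0$.

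If $|A|$ were constant on the limit, then $\nabla A=0$, and Simons' identity would give $A=0$. So $A\neq0$ and $\nabla|A|\ne0$ on some open set. There, equality in Lemma \ref{lem:kato} forces $\max a_i^2=\frac{n-1}n$. By \eqref{eq:cat} the limit is a catenoid, which is not neckless.
\end{proof}

\subsection{The curvature estimate}
Let $\eta_R=e^{-|x|/R}$. Since $M$ has bounded curvature and Euclidean volume growth, \eqref{eq:sub} holds for $\eta=\eta_R$, and all integrals below are finite.

\begin{lemma}\label{lem:ssy}
There is $C$ such that, for all $R>0$,
\[
\int\eta_R^2\big(|A|^{2+2\delta}+|\nabla F|^2\big)\le CR^{-2}\int\eta_R^2F^2 .
\]
\end{lemma}
\begin{proof}
Write $\eta=\eta_R$, $J=\int\eta^2|A|^{2+2\delta}$ and $E=R^{-2}\int\eta^2F^2$. By \eqref{eq:sub},
\begin{equation}\label{eq:JE}
\int\eta^2\cD\le E,\qquad\int\eta^2|\nabla F|^2\le2J+4E .
\end{equation}
Fix $\eps>0$, and let $K$ be given by Lemma \ref{lem:thick}. Let $\lambda$ range over the numbers $\lambda\geq K/R$ with $\lambda^\delta\in2^{\mathbf Z}$, and put
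\[
g_\lambda=\min\{(F-\tfrac12\lambda^\delta)_+,\tfrac12\lambda^\delta\}.
\]
Since $\delta\ge\frac13$, we have $\{g_\lambda>0\}\subset\{|A|>\lambda/8\}$. Moreover $\sum|\nabla g_\lambda|^2\le|\nabla F|^2$, and
\[
\sum\lambda^2g_\lambda^2\le C_n|A|^{2+2\delta},\qquad |A|^{2+2\delta}\le C_n\sum\lambda^2g_\lambda^2+64K^2R^{-2}F^2 .
\]

For each $\lambda$, cover $\R^{n+1}$ by balls $B$ of radius $1/\lambda$ centered at a maximal $1/\lambda$-separated set. On each dilated ball $KB$, the weight $\eta$ varies by at most a factor $e^2$. If $B$ is thin, the H\"older and Sobolev inequalities give
\[
\lambda^2\int_Bg_\lambda^2\le C_n\eps^{2/n}\int_{2B}|\nabla g_\lambda|^2+\lambda^2g_\lambda^2 .
\]
If $B$ is thick, the volume bound and Lemma \ref{lem:thick} give
\[
\lambda^2\int_Bg_\lambda^2\le C\lambda^{2+2\delta-n}\le CK\int_{KB\cap\{\lambda/K\le|A|\le K\lambda\}}\cD .
\]
As $B$ and $\lambda$ vary, the last domains overlap at most $C_K$ times. Summing with the weight $\eta^2$ and using \eqref{eq:JE}, we find
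\[
J\le C_n\eps^{2/n}(J+E)+C_KE .
\]
Choose $\eps$ small, depending only on $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Let $\mu(R)=R^{\delta-n}\int\eta_RF$, which is scale invariant. Lemma \ref{lem:measure} and the $L^2$ bound on $A$ give $\mu(R)\to0$ as $R\to\infty$.

By Lemma \ref{lem:ssy} and the Sobolev inequality, $\|\eta_RF\|_{2n/(n-2)}\le CR^{-1}\|\eta_RF\|_2$. Interpolating with the $L^1$ norm gives $\int\eta_R^2F^2\le CR^{n-2\delta}\mu(R)^2$. Using H\"older's inequality and Lemma \ref{lem:ssy} again,
\[
\int\eta_R^2|A|^{2+\delta}\le\Big(\int\eta_R^2|A|^{2+2\delta}\Big)^{1-\delta/2}\Big(\int\eta_R^2F^2\Big)^{\delta/2}\le CR^{n-2-\delta}\mu(R)^2 .
\]
The function $\Psi=(1+|x|/R)\eta_R$ satisfies $\Psi\le2\eta_{4R}^2$ and
\[
R^2\Delta\Psi=-\Div(\eta_Rx^\top)\le(|x|/R-n)\eta_R .
\]
Since $\Delta F\ge-\delta|A|^{2+\delta}$, we get
\[
R\frac{d}{dR}\big(R^{-\delta}\mu(R)\big)=R^{-n}\int\Big(\frac{|x|}R-n\Big)\eta_RF\ge R^{2-n}\int F\Delta\Psi\ge-CR^{-\delta}\mu(4R)^2 .
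\]
Integrating from $R$ to $\infty$ shows that $\mu^*(R)=\sup_{r\ge R}\mu(r)$ satisfies $\mu^*\le C(\mu^*)^2$. As $\mu^*\to0$, it vanishes for large $R$. Thus $A\equiv0$, a contradiction.
\end{proof}

\section{Green Function Estimates}\label{sec:green}

In this section $n$ and $\delta$ are as in Theorem \ref{thm:high}, with $\delta$ equal to its lower bound. We put $m=\frac{n-2}2$.

\begin{proposition}\label{prop:green}
A complete, two-sided $\delta$-stable minimal immersion $M^n\to\R^{n+1}$ with bounded curvature is flat.
\end{proposition}

By the Sobolev inequality, $M$ has a minimal positive Green function $G$ with pole $o$, and $G\to0$ at infinity (see \cite[\S2]{CCMMR}). Normalize it so that $G\sim d_M(o,\cdot)^{2-n}$ at $o$. On $M\setminus\{o\}$ define
\[
\tau=\frac{\log G}{n-2},\qquad X=\nabla\tau,\qquad\rho=|X|,\qquad B=\nabla X-2X\otimes X+\rho^2g .
\]
Then $\tau$ is proper, $\Div X=-2m\rho^2$, and $B$ is symmetric and trace-free. Every regular level set satisfies $\int_{\{\tau=t\}}G\rho=\varsigma:=|\mathbf S^{n-1}|$. By the Cheng--Yau estimate \cite{CY}, $\rho$ is bounded on $\{\tau<0\}$.

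\subsection{Weighted identities}
For $\sigma\in[0,1]$, put $s=1-\sigma$, $k=2(m-s)$ and $w=w_\sigma=e^{k\tau}$. Write $\Div_wY=w^{-1}\Div(wY)$, so that $\Div_wX=-2s\rho^2$. The definition of $B$, the Ricci identity and the Codazzi equation give
\[
\nabla\rho^2=2\rho^2X+2BX,\qquad\Div B=-4mBX-A^2X,\qquad\Div A^2=\tfrac12\nabla|A|^2 .
\]
Together with Simons' identity, these imply
\begin{align*}
\Div_w\big(\tfrac12|A|^2X\big)&=\langle\nabla_XA,A\rangle-s\rho^2|A|^2,\\
\Div_w\big(\tfrac12\nabla|A|^2-\tfrac k2|A|^2X\big)&=|\nabla A|^2-|A|^4+ks\rho^2|A|^2,\\
\Div_w\big(A^2X-\tfrac12|A|^2X\big)&=\langle A^2,B\rangle+2(m+\sigma)|AX|^2-\sigma\rho^2|A|^2,\\
\Div_w\big(\rho^2X\big)&=2B(X,X)+2\sigma\rho^4,\\
\Div_w\big(BX+(m-\sigma)\rho^2X\big)&=|B|^2-|AX|^2+2\sigma(m-\sigma)\rho^4 .
\end{align*}

Let $\psi=\chi(\tau)^4$, with $\chi\ge0$ Lipschitz and compactly supported. Primes denote derivatives in $\tau$. Write $[f]=\int\psi wf$ and
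\[
P=[|A|^4],\qquad Q=[\rho^2|A|^2],\qquad N=[|AX|^2].
\]
With $\psi^*=|\psi'|+\psi'^2/\psi$, the cutoff terms are
\begin{gather*}
\cR_1=\int w\big(\psi^*\rho^2|A|^2+|\psi'|\rho|A||\nabla A|\big),\qquad\cR_2=\int w\big(\psi^*\rho^4+|\psi'|\rho^2|B|\big),\\
\cB=-\int\psi'w\big(B(X,X)+(m-\sigma)\rho^4\big)=O(\cR_2).
\end{gather*}
Integrating the identities above against $\psi w$ gives
\begin{align}
[\langle\nabla_XA,A\rangle]-sQ&=O(\cR_1),\label{i1}\\
[|\nabla A|^2]-P+ksQ&=O(\cR_1),\label{i2}\\
[\langle A^2,B\rangle]+2(m+\sigma)N-\sigma Q&=O(\cR_1),\label{i3}\\
[|B|^2]-N+2\sigma(m-\sigma)[\rho^4]&=\cB.\label{i4}
\end{align}
Next, test $\delta$-stability with $(\psi w)^{1/2}f$, and note that
\[
\big|\nabla f+\tfrac k2fX\big|^2=|\nabla f|^2+(m^2-s^2)\rho^2f^2+\tfrac k2\Div_w(f^2X).
\]
Take $f=|A|$ and then $f=\rho$. In the second case, $|\nabla\rho|^2\le\rho^4+2B(X,X)+\frac{n-1}n|B|^2$, and we use the formula for $\Div_w(\rho^2X)$. This yields
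\begin{align}
\delta P-[|\nabla|A||^2]-(m^2-s^2)Q&\le C\cR_1,\label{i5}\\
\delta Q-\tfrac{n-1}n[|B|^2]-(m^2-\sigma^2)[\rho^4]&\le C\cR_2.\label{i6}
\end{align}
Since $\delta>\frac n{n+2}$, combining \eqref{i2}, \eqref{i5} and Lemma \ref{lem:kato} gives
\begin{equation}\label{i7}
P+[|\nabla A|^2]\le C(Q+\cR_1).
\end{equation}

\subsection{A coercive combination}

\begin{lemma}\label{lem:coercive}
For each $\sigma\in[0,1]$ there are $C_1,C>0$, independent of $\psi$, such that
\[
Q\le C_1\cB+C(\cR_1+\sigma\cR_2).
\]
\end{lemma}
\begin{proof}
Take parameters $\frac n{n+2}<\lambda<\delta$, $c\ge0$ and $\frac1{2\delta}<\beta\le2$. Put
\[
q=3\lambda-1,\qquad\Lambda=\frac{2n\lambda}{q((n+2)\lambda-n)}.
\]
Use Lemma \ref{lem:kato} and minimize over each $Z_i$. With $y_i=\frac{2n}{n+2}a_i^2\le\frac{2(n-1)}{n+2}$, we get
\[
\lambda|\nabla A|^2-|\nabla|A||^2-2c\langle\nabla_XA,A\rangle\ge-c^2|A|^2\sum_i\frac{1+y_i}{q-y_i}X_i^2\ge-c^2\Big(\frac{\rho^2|A|^2}{q}+\Lambda|AX|^2\Big).
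\]
So the combination \eqref{i5}${}+\lambda$\eqref{i2}${}-2c$\eqref{i1} gives
\begin{equation}\label{eq:I}
(\delta-\lambda)P+\Big(\lambda ks+2cs+s^2-m^2-\frac{c^2}q\Big)Q-c^2\Lambda N\le C\cR_1 .
\end{equation}

Now form \eqref{i3}${}+\beta(m+\sigma)$\eqref{i4}${}+2\sigma\beta$\eqref{i6}. The terms $[\rho^4]$ cancel, and $|B|^2$ has coefficient $\beta m(1-\frac{2\sigma}n)$. The standard inequality $\Tr A^4\le\frac{n^2-3n+3}{n(n-1)}|A|^4$ for trace-free $A$ (see \cite[\S3]{HLW:R7}) shows that the trace-free part of $A^2$ has squared norm at most $\frac{4m^2}{n(n-1)}|A|^4$. Hence
\[
\langle A^2,B\rangle+\beta m\big(1-\tfrac{2\sigma}n\big)|B|^2\ge-\frac{m|A|^4}{\beta(n-1)(n-2\sigma)} .
\]
Multiply the combination by $\beta(n-1)(n-2\sigma)/m$, and use $(n-2\sigma)(m+\sigma)\ge nm$. For some $C_1'>0$ we obtain
\begin{equation}\label{eq:II}
n(n-1)\beta(2-\beta)N+\tfrac{n-1}m\sigma(n-2\sigma)\beta(2\delta\beta-1)Q-P\le C_1'\cB+C(\cR_1+\sigma\cR_2).
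\end{equation}
Add $\delta-\lambda$ times \eqref{eq:II} to \eqref{eq:I}. The lemma follows provided that
\begin{equation}\label{eq:cond}
c^2\Lambda\le(\delta-\lambda)n(n-1)\beta(2-\beta)
\end{equation}
and that
\[
\Phi(\sigma):=2\lambda(m-s)s+2cs+s^2-m^2-\frac{c^2}q+(\delta-\lambda)\frac{n-1}m\sigma(n-2\sigma)\beta(2\delta\beta-1)
\]
is positive. The function $\Phi$ is concave in $\sigma$, so on any interval it suffices to check the endpoints.

\emph{Case (1): $n=5$, $\delta=0.84$.} On $[0,0.1]$ take $(\lambda,c,\beta)=(0.77,0.275,\frac{10}7)$. The left side of \eqref{eq:cond} is less than $1.14$ and the right side is $\frac87$. Also $\Phi(0)>0.012$ and $\Phi(0.1)>0.008$. On $[0.1,1]$ take $(\lambda,c,\beta)=(0.72,0,2)$. Both sides of \eqref{eq:cond} vanish, $\Phi(0.1)>0.06$ and $\Phi(1)>2$.

\emph{Case (2): $n\ge7$, $\delta=\frac{n-2}4$.} Take $\lambda=\delta-\frac3{20}$, $\beta=\frac32$ and $c=\theta q$, where $\theta=0.62$ for $n=7$ and $\theta=\frac23$ for $n\ge8$. Then
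\begin{align*}
20\Phi(0)&=2n-7-(1-\theta)^2(15n-59)>0,\\
80\Phi(1)&=7n^2-37n+10-4\theta^2(15n-59)>0 .
\end{align*}
Condition \eqref{eq:cond} becomes
\[
8\theta^2(15n-59)(5n-13)\le9(n-1)(5n^2-23n-26).
\]
For $n=7$ the left side is less than $3113$ and the right side is $3132$. For $n=8+j$, nine times the right side minus the left side is $9666+18509j+5052j^2+405j^3>0$.

\emph{Case (3).} Take $\lambda=\dcone+\frac\eps2$ and $c=q$, and fix $\beta\in(1,2)$ with $(\delta-\lambda)\beta^2>\frac14$. Then $\Phi(0)=\frac\eps2(n-1)$ and $\Phi(1)=((\delta-\lambda)\beta^2-\frac14)n^2+O(n)$, while $c^2\Lambda=O(n)$. So all conditions hold for large $n$.
\end{proof}

\subsection{Subcritical exponents}
Put $\cE=\rho^4+|A|^4+|\nabla A|^2+|B|^2$.

\begin{lemma}\label{lem:finite}
For every $\sigma>0$ we have $\int_{\{\tau<-1\}}w_\sigma\cE<\infty$.
\end{lemma}
\begin{proof}
For $\sigma\in(0,1]$, Lemma \ref{lem:coercive}, \eqref{i4} and \eqref{i7} give $[\cE]\le C_\sigma(\cR_1+\cR_2)$. By Young's inequality, $\cR_1+\cR_2\le\eps[\cE]+C_\eps\int\chi'^4w\rho^4$. Hence
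\begin{equation}\label{eq:agmon}
\int\chi^4w_\sigma\cE\le C_\sigma\int\chi'^4w_\sigma\rho^4 .
\end{equation}
It therefore suffices to show that $I(\sigma)=\int_{\{\tau<0\}}e^{(n-4+2\sigma)\tau}\rho^4$ is finite for all $\sigma>0$. This holds for $\sigma>1$, by the coarea formula and the bound on $\rho$.

Suppose that $\sigma_*=\inf\{\sigma:I(\sigma)<\infty\}$ is positive. Choose $\eps>0$ with $C_{\sigma_*}\eps^4<\frac12$. Let $\zeta(\tau)$ be a cutoff equal to $1$ for $\tau\le-1$ and $0$ for $\tau\ge0$. Apply \eqref{eq:agmon} at $\sigma_*$ with
\[
\chi=\zeta\min\{e^{-\eps\tau},e^{\eps(\tau+2T)}\},\qquad T>1 .
\]
This is legitimate by approximation, because $I(\sigma_*+2\eps)<\infty$. Since $|\chi'|=\eps\chi$ for $\tau<-1$, the integral $\int\chi^4w_{\sigma_*}\rho^4$ is bounded independently of $T$. Letting $T\to\infty$ gives $I(\sigma_*-2\eps)<\infty$, a contradiction.
\end{proof}

\subsection{The critical exponent}
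From now on $\sigma=0$, so $w=e^{(n-4)\tau}$.

\begin{lemma}\label{lem:iso}
For every $\eps>0$ we have $\eps\int_{\{\tau<0\}}e^{\eps\tau}w\rho^4\ge\frac{n}{n+\eps}\varsigma$.
\end{lemma}
\begin{proof}
Write $\Vol\{\tau>t\}=\frac\varsigma nR(t)^n$. By Brendle's isoperimetric inequality \cite{Brendle}, the level set $\{\tau=t\}$ has area at least $\varsigma R^{n-1}$. By Cauchy--Schwarz and the coarea formula, for almost every $t$,
\[
\varsigma^2R^{2n-2}\le\int_{\{\tau=t\}}\rho\int_{\{\tau=t\}}\rho^{-1}\le-\varsigma^2e^{(2-n)t}R^{n-1}R' .
\]
Thus $(R^{2-n})'\ge(n-2)e^{(n-2)t}$, and integration gives $R\le e^{-t}$. It follows that $\int_{\{\tau<0\}}e^{(n+\eps)\tau}\le\frac{n+\eps}{n\eps}\varsigma$. The lemma now follows from
\[
\Big(\frac\varsigma\eps\Big)^2=\Big(\int_{\{\tau<0\}}e^{\eps\tau}G\rho^2\Big)^2\le\int_{\{\tau<0\}}e^{\eps\tau}w\rho^4\int_{\{\tau<0\}}e^{(n+\eps)\tau}.\qedhere
\]
\end{proof}

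\begin{proof}[Proof of Proposition \ref{prop:green}]
Take $\psi=\min\{1,e^{\eps\tau}\}\,\zeta(\tau-T)^4$, with $\zeta$ as above and $\eps>0$ small. This is admissible by Lemma \ref{lem:finite}. Below, $o(1)$ refers to $T\to\infty$, and constants do not depend on $\eps$ or $T$.

Near $o$ we have $\rho\sim d_M(o,\cdot)^{-1}$ and $|B|=o(\rho^2)$. So the region $\{T-1<\tau<T\}$ contributes $o(1)$ to $\cR_1$ and $m\varsigma+o(1)$ to $\cB$.

On $\{\tau<0\}$ we have $\psi'=\eps\psi$. Thus $\cR_1\le C\eps(Q+[|\nabla A|^2])+o(1)$, and \eqref{i7} gives
\[
\cR_1\le C\eps Q+o(1).
\]
Next, use $\eps|B(X,X)|\le\sqrt\eps|B|^2+\eps^{3/2}\rho^4$, then Lemma \ref{lem:iso}, and then $[|B|^2]\le Q+\cB$ from \eqref{i4}. We find
\begin{align*}
\cB&\le m\varsigma+\sqrt\eps\,[|B|^2]-(m-\sqrt\eps)\,\eps\int_{\{\tau<0\}}e^{\eps\tau}w\rho^4+o(1)\\
&\le\sqrt\eps\,(Q+\cB)+C\sqrt\eps+o(1).
\end{align*}
Lemma \ref{lem:coercive} now gives $Q\le C\sqrt\eps+o(1)$ for small $\eps$. Letting $T\to\infty$ and then $\eps\to0$ shows that $\rho|A|\equiv0$. So $A$ vanishes near $o$, and hence everywhere.
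\end{proof}

\section{An Example at the Cone Constant}\label{sec:ex}

We use a classical equivariant hypersurface (cf.\ \cite{BDG,HS}) and estimate its curvature.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $q=n-2\ge5$. The hypersurface $\{(\xi,\xi')\in\R^2\times\R^{q+1}:|\xi|=f(|\xi'|)\}$ is minimal when $f=f(y)$ solves
\[
\frac{f''}{1+f'^2}=\frac1f-\frac{qf'}y .
\]
This is the radial form of a nonsingular elliptic equation on $\R^{q+1}$. So near $y=0$ there is a smooth even solution with $f(0)=1$, and $f''(0)=\frac1{q+1}$. Put $u=qff'/y$, $v=qf'^2$ and $\alpha=1-u$. With a dot denoting $y\frac d{dy}$,
\[
\dot\alpha=1-v-(q+v+1)\alpha,\qquad\dot v=2(q+v)\alpha v/u .
\]
At $y=0$ we have $(\alpha,v)=(\frac1{q+1},0)$.

We claim that $0<4\alpha<1-v$ for all $y$. The point $(\alpha,v)=(0,1)$ is an equilibrium and is never reached. If $\alpha=0$ and $v<1$, then $\dot\alpha>0$. If $4\alpha=1-v>0$, then
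\[
4\dot\alpha+\dot v=\frac{4\alpha}{3+v}\big(3(3+v)-(q+v)(3-v)\big)\le\frac{4\alpha}{3+v}(v^2+5v-6)<0 .
\]
This proves the claim. In particular $0\le f'\le q^{-1/2}$, so $f$ exists for all $y$ and defines a smooth, properly embedded, non-flat hypersurface.

Its principal curvatures are $\kappa$, $-\alpha\kappa$, and $-u\kappa/q$ with multiplicity $q$, where $\kappa=f^{-1}(1+f'^2)^{-1/2}$. Hence
\[
|x|^2|A|^2=\frac{1+qv/u^2}{q+v}\,(q+u^2+q\alpha^2).
\]
The second factor is at most $(q+1)(1+\alpha^2)$. The first increases with $v$, and $v\le1-4\alpha\le(1-2\alpha)u^2$. So it is at most
\[
\frac{q+1-2q\alpha}{q+1-4\alpha}\le1-\alpha .
\]
Thus $|x|^2|A|^2\le q+1=n-1$. On any minimal hypersurface, $-\Delta|x|^{-m}\ge m^2|x|^{-m-2}$ for $m=\frac{n-2}2$. So $|x|^{-m}$ is a positive supersolution of $\Delta+\dcone|A|^2$, which proves $\dcone$-stability.
\end{proof}

\begin{remark}
This hypersurface is diffeomorphic to $\mathbf S^1\times\R^{n-1}$, and $\dcone>1$. Its universal cover is therefore a complete stable minimal immersion with infinite volume in a ball. So stability does not imply Euclidean volume growth for any $n\ge7$.
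\end{remark}

\section{$\delta$-Stable Bernstein Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $M$ is not a catenoid. By Corollary \ref{cor:neck}, $M$ and its universal cover are neckless, and the cover has one end. If $n\in\{3,4\}$, the cover has Euclidean volume growth by Proposition \ref{prop:vol}, so it is flat by Proposition \ref{prop:flat}. If $n=5$, Proposition \ref{prop:flat} applies to $M$ itself.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curv}]
If the statement fails, there are counterexamples with $\eps=1/j$ and $C=j$. They are neckless because $H_{n-1}(M;\R)=0$. A blow-up is complete, non-flat, neckless and $\dcat$-stable. This contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We may decrease $\delta$ to its lower bound. If $M$ were not flat, a blow-up would be complete, non-flat and $\delta$-stable with bounded curvature. This contradicts Proposition \ref{prop:green}.
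\end{proof}

\end{document}
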